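# Short proofs for the parameter derivatives of Okamoto's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allaart, Dalaklis, Kawamura, Ortiz and Zheng determined where the $k$th parameter derivative of Okamoto's function is differentiable, found an alternating pattern in its infinite derivatives, and computed several related dimensions. We give short proofs of these theorems at full strength. Differentiability is settled by testing one limit against polynomials. The alternating pattern follows from one Cauchy estimate and the generating function of the Hermite polynomials. We also find the dimension left open in their paper, disproving a conjecture made there.

## 1. Results

For $0<a<1$, Okamoto's function [11] is the continuous solution on $[0,1]$ of
$$F_a\big(\tfrac t3\big)=aF_a(t),\qquad F_a\big(\tfrac{1+t}3\big)=a+(1-2a)F_a(t),\qquad F_a\big(\tfrac{2+t}3\big)=1-a+aF_a(t).$$
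Fix $k\ge1$ and $a$, and put $M=\partial^kF_a/\partial a^k$ and $b=1-2a$.

Let $x\in(0,1)$ have ternary digits $x_1,x_2,\dots$, ending in zeros if there is a choice. Let $l_n$ be the number of ones among the first $n$ digits, and set
$$W_n(z)=3^nz^{n-l_n}(1-2z)^{l_n}.$$
For $a\ne\frac13,\frac12$ put $C_0=1/\log(a/|b|)$ and $\phi=C_0\log 3a$. Put $\phi=\frac13$ for $a=\frac13$, and $\phi=0$ for $a=\frac12$.

The best known results on $M$ are those of Allaart, Dalaklis, Kawamura, Ortiz and Zheng [1], and to my knowledge theirs are the only proofs. They extend work of Okamoto [11], Kobayashi [7], McCollum [9] and Allaart [2] for $k=0$, and of Dalaklis, Kawamura, Mathis and Paizanis [4] for $k=1$, $a=\frac13$.

The two central theorems of [1] are the following pointwise ones.

**Theorem 1** ([1, Theorem 2.4, Propositions 2.3 and 5.5]). *If $M'(x)$ exists and is finite, it is $0$. For $a\ne\frac12$, this happens if and only if*
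$$n^kW_n(a)\to0.\tag{1}$$
*Explicitly, with $r_n=l_n-n\phi$:*

- *for $a<\frac13$, it happens if and only if $r_n+k|C_0|\log n\to-\infty$;*
- *for $\frac13<a<\frac23$, $a\ne\frac12$, it happens if and only if $r_n-kC_0\log n\to+\infty$;*
- *for $a=\frac13$ and for $a\ge\frac23$, it never happens.*

*For $a=\frac12$, it happens if and only if every ternary expansion of $x$ has more than $k$ ones.*

Define the Hermite polynomials by $e^{t\zeta-\zeta^2/2}=\sum_k H_k(t)\zeta^k/k!$. They satisfy $H_{k+1}=tH_k-H_k'$, so they are the polynomials $q_k$ of [1]. It is classical that $H_k$ is monic and has $k$ simple real zeros $t_1<\dots<t_k$, symmetric about $0$. Put $t_0=-\infty$ and $t_{k+1}=+\infty$.

**Theorem 2** (parts (a) and (b) are [1, Theorems 2.8 and 7.3]). *Let $a<\frac12$, $0\le i\le k$, and $\tau_n=(bn-l_n)/\sqrt{2abn}$.*

*(a) Suppose that $t_i+\varepsilon<\tau_n<t_{i+1}-\varepsilon$ for some $\varepsilon>0$ and all large $n$. If $(\tau_n)$ is bounded, or if $W_n(a)\ge1$ for all large $n$, then $M'(x)=(-1)^{k-i}\infty$.*

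*(b) If $\liminf\tau_n<t_i<\limsup\tau_n$, then $M$ has no infinite derivative at $x$.*

*(c) There is $K=K(k,a)$ with the following property. If $t_i+K/\sqrt n<\tau_n<t_{i+1}-K/\sqrt n$ for all large $n$, then $M'(x)=(-1)^{k-i}\infty$ if and only if $W_n(a)n^{k/2}|H_k(\tau_n)|\to\infty$.*

We also derive the other four theorems announced in [1, Section 2]. Let $D^0$, $D^{+\infty}$ and $D^{-\infty}$ be the sets where $M'$ has the indicated value, and let $N$ be the rest of $(0,1)$. Let $a_0\approx0.5592$ solve $54a^3-27a^2=1$, and put
$$h(p)=-p\log_3p-(1-p)\log_3\tfrac{1-p}2 .$$

**Theorem 3** ([1, Theorem 2.2]). *The graphs of $M$ and $F_a$ have box dimension $1+\log_3\max(1,4a-1)$.*

**Theorem 4** ([1, Theorem 2.6]). *If $a_0\le a<\frac23$, then $D^0$ is Lebesgue null and $\dim_HD^0=h(\phi)>0$. If $a<a_0$ and $a\neq\frac13$, then $D^0$ has full measure and $\dim_HN=\dim_H\big((0,1)\setminus D^0\big)=h(\phi)>0$.*

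**Theorem 5** (extends [1, Theorem 2.7]). *Let $a<\frac12$. Put $\sigma=-1$ if $k$ is odd and $a>\frac13$, and $\sigma=+1$ otherwise. Then*
$$\dim_HD^{\sigma\infty}=h(\phi),\qquad\dim_HD^{-\sigma\infty}=h(b).$$
*Both equal $1$ if $a=\frac13$. Otherwise $h(b)<h(\phi)$.*

**Theorem 6** ([1, Theorem 2.9]). *Let $a>\frac12$ and $\beta=1/a$. Let $\mathcal U_\beta$ be the set of numbers with exactly one expansion $\sum_{j\ge1}c_j\beta^{-j}$, $c_j\in\{0,1\}$. Then*
$$\dim_HD^{+\infty}=\dim_HD^{-\infty}=\log_3\beta\cdot\dim_H\mathcal U_\beta .$$

### What is new

The proofs in [1] rest on a family of two-variable polynomials $P_k(n,l)$, which we do not need.

- For Theorem 1, [1] uses difference equations for $P_k$, an induction showing that $P_k(n,l_n)$ has no finite limit, a ratio argument, and a case distinction on the behaviour of $l_n/n$. We replace these by the limit (7) and Taylor's formula.
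- For Theorem 2, [1] finds the asymptotics of $P_k$ and all its $a$-derivatives by induction, and then controls oscillations at a second scale $n+n^{1/4}$. We treat every difference quotient directly by one Cauchy estimate (Lemma 3).

Two statements are also new. Theorem 2(c) lets $l_n$ come within a bounded distance of the critical curves, where [1] needs a distance of order $\sqrt n$. Theorem 5 gives $\dim_HD^{-\infty}=h(1-2a)>0$ for every even $k$. This dimension was left open in [1], where it was suspected to be $0$ when $4\mid k$.

No result of [1] is used. Theorems 1–5 need only textbook facts. Theorem 6 also uses the theorem of [3] on $\dim_H\mathcal U_\beta$, on which the proof in [1] relies as well.

Parameter derivatives of singular functions go back to Hata and Yamaguti [6]. Estimates like Lemma 1 appear in [1] and [10]. The rescaling in Lemma 3 is modelled on the classical passage from Krawtchouk to Hermite polynomials.

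## 2. Basic estimates

Constants in Sections 2–4 depend only on $k$ and $a$. Iterating the functional equation from the identity function shows that $F_a(0)=0$, $0\le F_a\le1$ and $F_a(1-x)=1-F_a(x)$, and that $F_a$ is increasing when $a<\frac12$.

A *cell* of level $n$ is an interval $I=[u,u+3^{-n}]\subset[0,1]$ with $3^nu\in\mathbb Z$. Let $l=l(I)$ count the ones among the first $n$ digits of $u$, and put $W_I(z)=3^nz^{n-l}(1-2z)^l$. For adjacent cells of the same level, the values of $l$ differ by $1$.

Let $I_n$ be the cell given by the first $n$ digits of $x$, so that $W_{I_n}=W_n$. If $M'(x)$ exists, finite or not, it is the limit of the slopes of $M$ across $I_n$.

The functional equation gives, for $z\in(0,1)$,
$$F_z(u+3^{-n}t)-F_z(u)=3^{-n}W_I(z)F_z(t)\qquad(0\le t\le1).\tag{2}$$
In particular, **the slope of $M$ across $I$ is $W_I^{(k)}(a)$.**

Telescoping (2) gives Kobayashi's series [7],
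$$F_z(x)=\sum_{n\ge0}3^{-n}W_n(z)F_z(x_{n+1}/3),$$
whose last factor is $0$, $z$ or $1-z$. On compact subsets of the disc $|z-\frac12|<\frac12$ it converges geometrically, uniformly in $x$. So $F_z(x)$ is holomorphic in this disc and locally bounded uniformly in $x$. By the identity theorem, (2) holds throughout the disc.

For $a\ne\frac12$ put
$$L_I=\frac{W_I'(a)}{W_I(a)}=\frac{n-l}a-\frac{2l}b .$$

**Lemma 1.** *Let $x,y$ lie in a cell $I$ of level $n\ge1$. Then*
$$|M(y)-M(x)|\le Cn^k\big(a+\tfrac1n\big)^{n-l}\big(|b|+\tfrac2n\big)^l.\tag{3}$$
*If $a\ne\frac12$, the right side is $O(n^k3^{-n}|W_I(a)|)$, and*
$$W_I^{(j)}(a)=W_I(a)\big(L_I^j+O(n^{j-1})\big)\qquad(1\le j\le k).\tag{4}$$

*Proof.* By (2), $F_z(y)-F_z(x)=O(3^{-n}|W_I(z)|)$ near $a$. Cauchy's estimate on the circle $|z-a|=c/n$, for a small constant $c$, gives (3).

The polynomial $W_I$ is a product of $n$ linear factors. Let $\lambda_1,\dots,\lambda_n$ be their logarithmic derivatives at $a$. Then $W_I^{(j)}(a)/W_I(a)$ is the sum of $\lambda_{i_1}\cdots\lambda_{i_j}$ over $j$-tuples of distinct indices, and $L_I^j$ is the sum over all $j$-tuples. This gives (4). ∎

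**Lemma 2.** *If $a>\frac12$, then $L_I\ge n$. If $a<\frac12$ and $W_I(a)<1$, then $|L_I|\ge2n|a-\frac13|>0$.*

*Proof.* The first claim is clear. For the second, note that $W_I(\frac13)=1$, so $a\neq\frac13$. On $(0,\frac12)$ we have
$$(\log W_I)''=-\frac{n-l}{z^2}-\frac{4l}{(1-2z)^2}\le-4n.$$
Taylor's formula gives $0<\log W_I(\tfrac13)-\log W_I(a)\le L_I(\tfrac13-a)-2n(\tfrac13-a)^2$. ∎

## 3. Finite derivatives: proof of Theorem 1

**Sufficiency.** Let $a\ne\frac12$ and $3^{-n-1}<|y-x|\le3^{-n}$. Then $y$ lies in $I_n$ or an adjacent cell, so Lemma 1 gives
$$\Big|\frac{M(y)-M(x)}{y-x}\Big|\le Cn^k|W_n(a)|.\tag{5}$$
Thus (1) implies $M'(x)=0$.

**Necessity.** Let $a$ be arbitrary and suppose that $M'(x)=d\in\mathbb R$. Fix $m\ge0$. The leftmost cell of level $n+m$ in $I_n$ has length $3^{-n-m}$ and lies within $3^{-n}$ of $x$. So the slope of $M$ across it tends to $d$:
$$\big((3z)^mW_n\big)^{(k)}(a)\to d.\tag{6}$$
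By linearity,
$$(pW_n)^{(k)}(a)\to p(\tfrac13)\,d\qquad\text{for every polynomial }p.\tag{7}$$
We make three choices of $p$.

1. Taking $p=(z-a)^{k+1}$ gives $(\frac13-a)d=0$.
2. Taking $p=(z-a)^k$ then gives $W_n(a)\to0$. Since $W_n(\frac13)=1$, we get $a\ne\frac13$, and hence $d=0$.
3. Taking $p=(z-a)^{k-j}$ now gives $W_n^{(j)}(a)\to0$ for $0\le j\le k$.

Let $a\ne\frac12$. By step 2 and Lemma 2, $|L_{I_n}|\ge cn$ for large $n$. So (4) gives $n^k|W_n(a)|\le C|W_n^{(k)}(a)|\to0$, which is (1).

**The explicit forms.** If $a=\frac13$ or $a\ge\frac23$, then $|W_n(a)|\ge1$, so (1) fails. In the other two cases $\log|n^kW_n(a)|=k\log n-r_n/C_0$, and $C_0$ has the sign of $a-\frac13$.

**The case $a=\frac12$.** By (2), $M$ is constant on every cell with $l(I)>k$. If every expansion of $x$ has more than $k$ ones, then $M$ is therefore constant near $x$.

Suppose instead that some expansion has exactly $l\le k$ ones. Define $I_n$ and $W_n$ by that expansion, which does not affect the proof of (7). For large $n$ we have $|W_n^{(l)}(\frac12)|=l!\,4^l(3/2)^n$, so step 3 rules out a finite derivative. ∎

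## 4. The alternating pattern: proof of Theorem 2

**Lemma 3.** *Let $a<\frac12$, let $n$ be large, and let $y\in[0,1]$ satisfy $2\le3^n|y-x|\le6$. Then*
$$\frac{M(y)-M(x)}{y-x}=\theta\,W_n(a)\,n^{k/2}\Big[H_k(\tau_n)+O\Big(\frac{(1+|\tau_n|)^{k-1}}{\sqrt n}\Big)\Big],\tag{8}$$
*where $\theta$ lies between two positive constants.*

*Proof.* Write
$$Q(z):=\frac{F_z(y)-F_z(x)}{y-x}=W_n(z)G(z).$$
The left side of (8) is $Q^{(k)}(a)$.

The segment between $x$ and $y$ meets at most eight cells $I$ of level $n$. Each has $W_I/W_n=((1-2z)/z)^m$ with $|m|\le7$. So by (2), $G$ is holomorphic and $O(1)$ on a fixed disc about $a$. The segment contains one of these cells and $F_a$ is increasing, so $G(a)\ge c>0$. Hence $G(a+\eta)=G(a)(1+O(|\eta|))$ for small complex $\eta$.

Put $g=bn-l_n$. Since $2a+b=1$,
$$\begin{aligned}\log\frac{W_n(a+\eta)}{W_n(a)}&=(2an+g)\log\Big(1+\frac\eta a\Big)+(bn-g)\log\Big(1-\frac{2\eta}b\Big)\\&=\frac{g\eta-n\eta^2}{ab}+O\big(|g||\eta|^2+n|\eta|^3\big).\end{aligned}$$
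Substitute $\eta=\zeta\sqrt{ab/(2n)}$, with $|\zeta|\le\rho:=1/(1+|\tau_n|)$. The main term becomes $\tau_n\zeta-\zeta^2/2$, which is bounded. Both the error term and $\eta$ are $O(\rho/\sqrt n)$. Therefore
$$\frac{Q\big(a+\zeta\sqrt{ab/(2n)}\big)}{Q(a)}=e^{\tau_n\zeta-\zeta^2/2}+O(\rho/\sqrt n)\qquad(|\zeta|\le\rho).$$
Differentiate $k$ times at $\zeta=0$. The exponential gives $H_k(\tau_n)$. By Cauchy's estimate, the error gives $O(\rho^{1-k}/\sqrt n)$. This is (8), with $\theta=G(a)(2/(ab))^{k/2}$. ∎

*Proof of Theorem 2.* Every $y\ne x$ near $x$ satisfies the hypothesis of Lemma 3 for some large $n$, and every large $n$ occurs.

(c) The zeros of $H_k$ are simple, so
$$|H_k(t)|\ge c\,(1+|t|)^{k-1}\min_j|t-t_j|\qquad(t\in\mathbb R).$$
If $K$ is large, the error in (8) is therefore at most $\frac12|H_k(\tau_n)|$. The sign of $H_k$ on $(t_i,t_{i+1})$ is $(-1)^{k-i}$, and (c) follows.

(a) If $(\tau_n)$ is bounded, then $L_{I_n}=(bn-l_n)/(ab)=O(\sqrt n)$, and Lemma 2 forces $W_n(a)\ge1$ for large $n$. So this inequality holds under either hypothesis. Since $|H_k(\tau_n)|$ is eventually bounded away from $0$, part (c) applies.

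(b) We have $\tau_{n+1}-\tau_n=O(n^{-1/2})$, so every number near $t_i$ is a limit point of $(\tau_n)$. Since $H_k$ changes sign at $t_i$, (8) gives difference quotients of both signs at arbitrarily small scales. ∎

## 5. The dimension theorems

### Proof of Theorem 3

Let $V_n$ be the sum of the oscillations of $M$ over the cells of level $n$. The number of $3^{-n}$-mesh squares meeting the graph is comparable to $3^n(1+V_n)$. Put $A=2a+|b|=\max(1,4a-1)$. Summing (3) over the cells gives
$$V_n\le Cn^k(A+4/n)^n=O(n^kA^n).$$
This settles $a\le\frac12$. For $a>\frac12$ and large $n$, (4) and Lemma 2 give $|W_I^{(k)}(a)|\ge|W_I(a)|$, and hence $V_n\ge A^n$. For $F_a$ itself, the corresponding sum equals $A^n$ by (2). ∎

### Counting digits

The next lemma is a standard argument of Besicovitch–Eggleston type [5].

**Lemma 4.** *Let $0<p<1$.*

*(i) If $p\ne\frac13$, there is a set $E_p$ with $\dim_HE_p\le h(p)<1$ such that, for $x\notin E_p$, all limit points of $l_n/n$ lie strictly on the same side of $p$ as $\frac13$.*

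*(ii) If $f(n+1)-f(n)\to p$, the set of $x$ for which $l_n-f(n)$ is bounded has Hausdorff dimension at least $h(p)$.*

*Proof.* (i) The function $h$ increases on $[0,\frac13]$ to the value $1$ and then decreases. So $E_p=\{x:\liminf h(l_n/n)\le h(p)\}$ has the stated property about limit points.

There are $\binom nl2^{n-l}\le3^{nh(l/n)}$ cells of level $n$ with $l$ ones. Each point of $E_p$ lies in infinitely many cells with $h(l/n)\le h(p)+\varepsilon$. Over all such cells,
$$\sum|I|^{h(p)+2\varepsilon}\le\sum_n(n+1)3^{-n\varepsilon}<\infty .$$
Hence $\dim_HE_p\le h(p)$.

(ii) Fix $\varepsilon>0$ and a large integer $m$. For all $j\ge j_0$, say, the integer $\nu_j=\lfloor f(jm+m)\rfloor-\lfloor f(jm)\rfloor$ is within $2$ of $pm$. Fix the first $j_0m$ digits. For each $j\ge j_0$, require exactly $\nu_j$ ones in places $jm+1,\dots,jm+m$. Then $l_n-f(n)$ is bounded.

By Stirling's formula, each block can be filled in at least $3^{m(h(p)-\varepsilon)}$ ways. Filling the blocks uniformly and independently gives each cell $I$ probability $O(|I|^{h(p)-\varepsilon})$. The mass distribution principle finishes the proof. ∎

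For $a<\frac23$ with $a\ne\frac13,\frac12$, put $\psi(p)=\log(3a^{1-p}|b|^p)=(\phi-p)/C_0$. Then
$$|W_n(a)|=e^{n\psi(l_n/n)}.$$
The values $\psi(0)=\log 3a$ and $\psi(1)=\log3|b|$ have opposite signs, so $0<\phi<1$. Also $3\psi(\frac13)=\log(27a^2|b|)$ has the sign of $a-a_0$; for $a<\frac12$ this is the AM–GM inequality.

If moreover $a\ne a_0$ and $x\notin E_\phi$, then all limit points of $\psi(l_n/n)$ have the sign of $\psi(\frac13)$. So Theorem 1 gives
$$(0,1)\setminus D^0\subset E_\phi\quad\text{if }a<a_0,\qquad\quad D^0\subset E_\phi\quad\text{if }a>a_0.\tag{9}$$

### Proof of Theorem 4

First let $a\neq\frac12$. For $a\ne a_0$, (9) gives the upper bounds and the statements on measure. For $a=a_0$ we have $\phi=\frac13$, so the upper bound is trivial. In this case $D^0$ is null because, by the law of the iterated logarithm, almost every $x$ has $l_n<n/3$ infinitely often.

For the lower bounds, apply Lemma 4(ii) to $f(n)=\phi n+\gamma C_0\log n$. The resulting points have $|W_n(a)|\asymp n^{-\gamma}$. For $\gamma=k+1$ they lie in $D^0$. For $\gamma=k$ they lie in $N$, because (1) fails while (5) keeps the difference quotients bounded.

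Now let $a=\frac12$. By Theorem 1, the complement of $D^0$ lies in countably many copies of the Cantor set. So it is null and has dimension at most $\log_32=h(0)$.

For the lower bound, take the points with digits in $\{0,2\}$ that read $0,2,\dots,2$ in places $j^3+1,\dots,j^3+j$ for every $j$. The prescribed places have density zero, so by the mass distribution principle these points form a set of dimension $\log_32$. At such a point $x$ the slopes across $I_n$ tend to $+\infty$, so no other value of $M'(x)$ is possible.

Let $n=j^3$ be large and let $[u,v]$ be the middle third of $I_n$. Then $u\in I_{n+j}$, so (2) and (3) give
$$M(v)-M(u)=\big(z^n(1-2z)\big)^{(k)}(\tfrac12)\le-2^{-n},\qquad M(u)-M(x)=O(j^{3k}2^{-n-j}).$$
Thus $M(v)<M(x)$ although $v>x$. Hence $x\in N$. ∎

### Proof of Theorem 5

Choose a real $t$ with $H_k(t)$ of either desired sign, and apply Lemma 4(ii) to
$$f(n)=bn-t\sqrt{2abn}.$$
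The resulting points have $\tau_n\to t$. By Theorem 2(a), both $D^{+\infty}$ and $D^{-\infty}$ have dimension at least $h(b)$. This settles $a=\frac13$.

Let $a\ne\frac13$. Then $\psi(\frac13)<0<(1-h(b))\log3=\psi(b)$. So $\phi$ lies strictly between $\frac13$ and $b$, and $h(b)<h(\phi)$.

If all limit points of $l_n/n$ lie strictly on the same side of $b$ as $\frac13$, then $\tau_n\to\operatorname{sgn}(\frac13-a)\cdot\infty$. By (8), all difference quotients at small scales then have sign $\sigma$. Hence $D^{-\sigma\infty}\subset E_b$, and $\dim_HD^{-\sigma\infty}=h(b)$.

By (9), $D^{\sigma\infty}\subset E_\phi$. Conversely, suppose that $l_n/n\to p$, with $p$ strictly between $\phi$ and $b$. Then $W_n(a)\to\infty$, so $M'(x)=\sigma\infty$ by Theorem 2(a). Lemma 4(ii) with $f(n)=pn$ gives $\dim_HD^{\sigma\infty}\ge h(p)$. Let $p\to\phi$. ∎

### Proof of Theorem 6

The link with unique expansions is Allaart's idea for $k=0$ [2]. We use the following result, stated by Komornik, Kong and Li [8] and fully proved by Allaart and Kong [3, Theorems 1.1 and 1.2].

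> For $1<\beta\le2$, let $B_n$ be the number of words of length $n$ occurring in unique expansions in base $\beta$. Then $e(\beta)=\lim n^{-1}\log_3B_n$ is continuous in $\beta$ and equals $\log_3\beta\cdot\dim_H\mathcal U_\beta$.

We ignore the countably many ternary rationals. By (4) and Lemma 2, the slope of $M$ across $I_n$ has sign $(-1)^{l_n}$ for large $n$. So an infinite derivative requires $x$ to have a finite number $l$ of ones, and its sign is then $(-1)^l$. For such $x$ put
$$S_n(a)=\sum_{j\ge1}a^j\,\mathbf 1[x_{n+j}\ne x_n].$$
We claim that
$$\limsup S_n(a)<1\ \Longrightarrow\ M'(x)=(-1)^l\infty\ \Longrightarrow\ \limsup S_n(a)\le1.\tag{10}$$

Let $y>x$ be close to $x$, and choose $n$ with $y\in I_n\setminus I_{n+1}$. Then $n$ is large and $x_{n+1}=0$. Let $s,t$ be the images of $x,y$ when $I_n$ is rescaled to $[0,1]$. Apply Leibniz's rule to (2), using (4) and $L_{I_n}\ge n$:
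$$M(y)-M(x)=3^{-n}W_n(a)L_{I_n}^k\big[F_a(t)-F_a(s)+O(1/n)\big].$$
The series for $F_a$ gives $F_a(s)=(1-a)S_{n+1}(a)$. Since $t\ge\frac13$, the functional equation gives $F_a(t)\ge1-a$, with equality at $t=\frac23$. Thus
$$F_a(t)-F_a(s)\ge(1-a)\big(1-S_{n+1}(a)\big),$$
and equality is attained for each large $n$ with $x_{n+1}=0$. Also $y-x\le3^{-n}$ and $(-1)^lW_n(a)\to+\infty$. The reflection $x\mapsto1-x$ handles $y<x$ and the indices with $x_{n+1}=2$. This proves (10).

Let $T_a$ be the set of points $\sum2c_j3^{-j}$, $c_j\in\{0,1\}$, with $S_n(a)<1$ for all $n$. The sums $\sum c_ja^j$ fill $[0,a/(1-a)]$. It follows that $\sum c_ja^j$ has a second expansion, first differing from $(c_j)$ at place $n$, exactly when $S_n(a)\ge1$.

So $\sum2c_j3^{-j}\mapsto\sum c_ja^j$ maps $T_a$ onto $\mathcal U_\beta$. This map is Hölder with exponent $\log_3\beta$, which gives $\dim_HT_a\ge e(\beta)$. Since $B_n$ cells of level $n$ cover $T_a$, we conclude that $\dim_HT_a=e(1/a)$.

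Finally, let $\frac12<a'<a<a''<1$. The quantity $S_n(a)/a$ is nondecreasing in $a$. So (10) gives, up to countable sets,
$$T_{a''}\subset D^{+\infty},\qquad\tfrac13(1+T_{a''})\subset D^{-\infty}.$$
It also shows that every point with an infinite derivative has a digit tail in $T_{a'}$. Both dimensions therefore lie between $e(1/a'')$ and $e(1/a')$. Let $a',a''\to a$. ∎
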